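\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\im}{\operatorname{Im}}

\title{A short proof of sharp localization on the first supercritical stratum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Han's theorem that a quasi-periodic Schr\"odinger operator with an even analytic potential and a non-resonant phase has Anderson localization on $\{E: L(\omega,E)>\beta(\omega),\ \kappa(\omega,E)=1\}$. One interpolation inequality for transfer matrices, applied at one of two scales, shows that a generalized eigenfunction has only finitely many peaks. The proof needs no large deviation estimate, no zero count and no iteration of Green's function expansions.
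\end{abstract}

\maketitle

\section{Introduction}
Let $v:\T\to\R$ be analytic, let $\omega$ be irrational, and consider on $\ell^2(\Z)$ the operator
\begin{equation}\label{def:H}
(H_{\omega,\theta}\phi)_k=\phi_{k+1}+\phi_{k-1}+v(\theta+k\omega)\phi_k,\qquad \theta\in\T=\R/\Z .
\end{equation}
For $x\in\T$ we put $\|x\|=\operatorname{dist}(x,\Z)$. Our purpose is to reprove the following theorem of Han \cite{Han}.

\begin{theorem}\label{thm:main}
Suppose that $v$ is even and that $\theta$ belongs to the set $\Theta$ of \eqref{def:Theta}. Then $H_{\omega,\theta}$ has Anderson localization on
\[
\Sigma=\{E\in\R:\ L(\omega,E)>\beta(\omega),\ \kappa(\omega,E)=1\}.
\]
More precisely, if $E\in\Sigma$, then every polynomially bounded solution of $H_{\omega,\theta}\phi=E\phi$ satisfies
\begin{equation}\label{eq:rate}
\limsup_{|k|\to\infty}\frac{\log|\phi_k|}{|k|}\le -\bigl(L(\omega,E)-\beta(\omega)\bigr).
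\end{equation}
\end{theorem}

Here $L$ is the Lyapunov exponent, $\kappa$ is Avila's acceleration \cite{Av}, and $\beta\ge0$ is the exponent \eqref{def:beta}. The energies with $L>0$ and $\kappa=1$ form the first supercritical stratum. The non-resonant phases are
\begin{equation}\label{def:Theta}
\Theta=\Bigl\{\theta\in\T:\ \limsup_{|k|\to\infty}\frac{-\log\|2\theta+k\omega\|}{|k|}=0\Bigr\}.
\end{equation}
The condition $L>\beta$ is sharp, since there are no eigenvalues where $L<\beta$ \cite{AYZ}.

\subsection{Earlier approaches for analytic potentials}
\begin{itemize}
\item Bourgain and Goldstein \cite{BG} proved localization for a.e.\ $\omega$ by combining large deviation estimates with bounds on the complexity of the exceptional sets. Goldstein and Schlag \cite{GS} connected these estimates to the zeros of the Dirichlet determinants.

\item Han and Schlag \cite{HS} showed that the acceleration counts these zeros, and so plays the role of a degree. They deduced Theorem \ref{thm:main} for Diophantine $\omega$.

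\item Han \cite{Han} treated all frequencies. His proof uses two large deviation theorems, a zero count based on the Green's function of an annulus, and a description of the zeros of the trace by rational approximation. Decay is then obtained by iterating Green's function expansions, separately in weakly and strongly resonant regimes.

\item Ge and Jitomirskaya \cite{GJ} established the transition at $L=\beta$ for all Type I energies and almost every phase, without evenness. Their proof goes through Aubry duality and reducibility. We do not recover the non-even case.
\end{itemize}

From \cite{HS,Han} we keep the idea that $\kappa$ acts as a degree, and the division into weak and strong Liouville scales. The rest of the machinery is replaced by three elementary steps.
\begin{enumerate}
\item We look only at the \emph{peaks} of a solution, the sites from which it grows at a rate at most $\gamma$. Decay at rate $\gamma$ follows at once if there are finitely many peaks. It is therefore enough to derive a contradiction from two distant ones.

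\item A transfer matrix across a peak has an unusually small norm. On the other hand, if $\kappa=1$, a transfer matrix of length $N$ cannot be too small at $\rho N$ pairs of points $\pm x_j$ when $\rho>1$. This is Lemma \ref{lem:interp}, which follows from the maximum principle. Since we work with norms, the only lower bound it needs comes from subadditivity.

\item At a strong Liouville scale $q$, interpolation loses one factor $\|q\omega\|$. A window of length almost $2q$ recovers this factor. Either the peak lies near the center of the window, or the window also contains an approximate copy of the peak at distance $q$. This gives the sharp constant with no preliminary decay estimate between resonances.
\end{enumerate}

\subsection{Special potentials}
For the almost Mathieu operator, $v(x)=2\lambda\cos2\pi x$, the determinants are polynomials in a cosine. Lagrange interpolation along two pieces of the orbit is then available. This method is due to Jitomirskaya \cite{Ji}, and was extended to Liouville frequencies by Avila and Jitomirskaya \cite{AJ} and by Liu and Yuan \cite{LY}. The sharp transition was proved by Avila, You and Zhou \cite{AYZ} and by Jitomirskaya and Liu \cite{JL}. The latter paper also shows that the rate in \eqref{eq:rate} is optimal. Jitomirskaya and Kachkovskiy \cite{JK} streamlined the scheme of \cite{JL} in their work on monotone potentials. The recent papers \cite{HW,JLS} continue to use its resonant and non-resonant zones and its block expansions.

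Our argument belongs to this line of work. Lemma \ref{lem:interp} extends the interpolation step of \cite{Ji} to analytic functions, by the classical device behind Hermite's remainder formula. Lemma \ref{lem:sine}(a) is a weak form of \cite[Lemma 9.7]{AJ}. The window and the nodes of Section \ref{sec:strong} are essentially those of \cite{LY,JL}, and peaks are a variant of the local maxima of \cite{JL}. Comparing a block with its translate by $q$ goes back to Gordon \cite{Go}, and was used in a localization proof by Liu \cite{Liu}. As far as we know, the resulting proof is shorter than the existing ones even for the almost Mathieu operator.

Intervals of indices are intervals in $\Z$, and $|I|$ is the cardinality of $I$. Vectors carry the Euclidean norm $|\cdot|$ and matrices the operator norm $\|\cdot\|$. We write $o(N)$ for a term bounded in absolute value by $\varepsilon N+C_\varepsilon$ for every $\varepsilon>0$. The constants $C_\varepsilon$ may depend on the fixed data, but not on the variable $x\in\T$ or on the position of an interval.

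Section \ref{sec:pre} lists the standard facts that we use. Section \ref{sec:overview} reduces the theorem to two statements about peaks, which are proved in Sections \ref{sec:weak} and \ref{sec:strong}. Section \ref{sec:interp} proves the two interpolation estimates used there.

\section{Preliminaries}\label{sec:pre}

\subsection{Non-resonant phases}
If $\theta\in\Theta$, then for every $\varepsilon>0$,
\begin{equation}\label{eq:nonres}
\|2\theta+k\omega\|\ge e^{-\varepsilon|k|}\quad\text{for all sufficiently large }|k|.
\end{equation}
Nothing is assumed for small $|k|$, so phases in $\Theta$ with $2\theta\in\Z+\omega\Z$ are covered. The set $\Theta$ is invariant under $\theta\mapsto\theta\pm\omega$ and $\theta\mapsto-\theta$.

\subsection{Continued fractions}
Let $q_n$ be the denominators of the convergents of $\omega$. Then
\begin{equation}\label{eq:cf}
\frac1{2q_{n+1}}\le\|q_n\omega\|\le\frac1{q_{n+1}},\qquad \|k\omega\|\ge\|q_n\omega\|\quad\text{for }0<|k|<q_{n+1}.
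\end{equation}
Consequently
\begin{equation}\label{def:beta}
\beta(\omega):=\limsup_{n\to\infty}\frac{\log q_{n+1}}{q_n}=\limsup_{n\to\infty}\frac{-\log\|q_n\omega\|}{q_n}.
\end{equation}

\subsection{Transfer matrices and the acceleration}
Fix $E\in\R$ and extend $v$ holomorphically to a strip around $\R$. For an interval $W=[a,b)$ put
\[
A(z)=\begin{pmatrix}E-v(z)&-1\\1&0\end{pmatrix},\qquad M_W(z)=A(z+(b-1)\omega)\cdots A(z+a\omega),
\]
with $M_\emptyset$ the identity. For small real $t$, subadditivity gives
\begin{equation}\label{def:L}
L(t):=\lim_{N\to\infty}\frac1N\int_\T\log\|M_{[0,N)}(x+it)\|\,dx=\inf_{N\ge1}\frac1N\int_\T\log\|M_{[0,N)}(x+it)\|\,dx .
\end{equation}
This function is even because $v$ is real. We write $L=L(0)=L(\omega,E)$. The acceleration is $\kappa(\omega,E)=\lim_{t\downarrow0}(L(t)-L)/(2\pi t)$. Thus $\kappa(\omega,E)=1$ means that
\begin{equation}\label{eq:kappa}
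\lim_{t\to0}\frac{L(t)-L}{|t|}=2\pi .
\end{equation}
No other information about the acceleration is needed.

\subsection{Uniform bounds}
The rotation by $\omega$ is uniquely ergodic. Hence, for continuous $f:\T\to\R$ and intervals $I$,
\begin{equation}\label{eq:UE}
\sum_{j\in I}f(x+j\omega)=|I|\int_\T f+o(|I|),\qquad\text{uniformly in }x\in\T.
\end{equation}
Furman's uniform subadditive ergodic theorem \cite{Fu} gives, for each fixed small $t$,
\begin{equation}\label{eq:upper}
\log\|M_W(x+it)\|\le |W|\,L(t)+o(|W|),\qquad\text{uniformly in }x\in\T.
\end{equation}

\subsection{Shnol's theorem}
For almost every $E$ with respect to the spectral measures of $H_{\omega,\theta}$, the equation $H_{\omega,\theta}\phi=E\phi$ has a non-zero polynomially bounded solution \cite{Be,Si}. If \eqref{eq:rate} holds, every such $E\in\Sigma$ is an eigenvalue. There are only countably many eigenvalues, so the spectrum in $\Sigma$ is pure point, and the eigenfunctions decay exponentially. It therefore suffices to prove \eqref{eq:rate}.

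From now on we fix $E\in\Sigma$ and a non-zero polynomially bounded solution $\phi$. By taking real and imaginary parts we may assume that $\phi$ is real. The vectors $\Phi_k=(\phi_k,\phi_{k-1})^T$ are non-zero and satisfy $\Phi_b=M_{[a,b)}(\theta)\Phi_a$.

\section{Overview of the proof}\label{sec:overview}
Write $\beta=\beta(\omega)$ and fix any $\gamma\in(0,L-\beta)$. Choose constants $\mu,\eta,c$ with
\begin{equation}\label{def:const}
\mu=L-\gamma,\qquad 0<\eta<\tfrac1{20},\qquad (1-10\eta)\mu>\beta,\qquad c=\eta\mu/10 .
\end{equation}

\subsection{Peaks}
We call $p\in\Z$ a \emph{peak} if
\[
|\Phi_k|\le e^{\gamma|k-p|}\,|\Phi_p|\qquad\text{for all }k\in\Z .
\]

\begin{lemma}\label{lem:finite}
If there are only finitely many peaks, then $|\Phi_\ell|\le Ce^{-\gamma|\ell|}$ for all $\ell\in\Z$.
\end{lemma}
\begin{proof}
Fix $\ell$. Since $\phi$ is polynomially bounded, $k\mapsto e^{-\gamma|k-\ell|}|\Phi_k|$ attains its maximum at some $p$. For every $k$,
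\[
|\Phi_k|\le e^{\gamma(|k-\ell|-|p-\ell|)}|\Phi_p|\le e^{\gamma|k-p|}|\Phi_p|,
\]
so $p$ is a peak. Taking $k=\ell$ in the first inequality gives $|\Phi_\ell|\le e^{-\gamma|\ell-p|}|\Phi_p|$, and $p$ lies in a fixed finite set.
\end{proof}

Define the \emph{deficit} of an interval $W$ by
\[
D(W)=|W|\,L-\log\|M_W(\theta)\| .
\]
Let $W',W''$ be disjoint, possibly empty, subintervals of $W$. Factor $M_W$ accordingly and apply \eqref{eq:upper} to the remaining factors, of which there are at most three. This gives
\begin{equation}\label{eq:super}
D(W)\ge D(W')+D(W'')-o(|W|).
\end{equation}
The next lemma produces a deficit around a peak and around its approximate copies.

\begin{lemma}\label{lem:peak}
Uniformly over all peaks $p$ and all $d\in\Z$, we have for integers $r\ge0$
\[
D\bigl([p+d-r,\,p+d+r)\bigr)\ge\min\bigl(\mu r,\,-\log\|d\omega\|\bigr)-o(r).
\]
For $d=0$ the minimum is understood to be $\mu r$.
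\end{lemma}
\begin{proof}
Let $W=[p-r,p+r)$, $B_-=M_{[p-r,p)}(\theta)$, $B_+=M_{[p,p+r)}(\theta)$ and $u=\Phi_p/|\Phi_p|$. Since $p$ is a peak, $|B_+u|$ and $|B_-^{-1}u|$ are at most $e^{\gamma r}$. Let $R$ be the rotation by $\pi/2$. Then $uu^T+(Ru)(Ru)^T$ is the identity, and $B_-^TR=RB_-^{-1}$ because $\det B_-=1$. Hence
\[
M_W(\theta)=B_+B_-=(B_+u)(B_-^Tu)^T+(B_+Ru)(RB_-^{-1}u)^T .
\]
By \eqref{eq:upper},
\[
\|M_W(\theta)\|\le e^{\gamma r}\bigl(\|B_-\|+\|B_+\|\bigr)\le e^{-\mu r}e^{2rL+o(r)} .
\]
Next, $M_{W+d}(\theta)=M_W(\theta+d\omega)$. Changing one factor at a time and using \eqref{eq:upper} again, we get
\begin{align*}
\|M_W(\theta+d\omega)-M_W(\theta)\|
&\le\|v'\|_\infty\|d\omega\|\sum_{k\in W}\|M_{[k+1,p+r)}(\theta+d\omega)\|\,\|M_{[p-r,k)}(\theta)\|\\
&\le\|d\omega\|\,e^{2rL+o(r)} .
\end{align*}
Thus $\|M_{W+d}(\theta)\|\le(e^{-\mu r}+\|d\omega\|)\,e^{2rL+o(r)}$, which is the claim.
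\end{proof}

\subsection{Interpolation}
Let $s(x)=-\log|2\sin\pi x|$. This function is even, has mean zero, and satisfies $s(x)\le-\log(4\|x\|)$. For a finite set $J\subset\Z$ and $j\in J$, put
\begin{equation}\label{def:S}
S_J(j)=\sum_{k\in J\setminus\{j\}}s\bigl((k-j)\omega\bigr)+\sum_{k\in J}s\bigl(2\theta+(k+j)\omega\bigr)\in(-\infty,+\infty].
\end{equation}
The first lemma below bounds some deficit by $S_J$, and the second is used to estimate $S_J$. Both are proved in Section \ref{sec:interp}.

\begin{lemma}\label{lem:interp}
Consider a sequence of pairs $(m,J)$ with $m\to\infty$, where each $J$ is a union of at most two intervals and $|J|/(2m)\to\rho\in(1,\infty)$. Then one can choose $j\in J$ for each pair so that
\[
D([j-m,j+m])\le S_J(j)+o(m).
\]
\end{lemma}

\begin{lemma}\label{lem:sine}
Let $q=q_n$, let $x\in\T$, and let $I$ be an interval. Let $k_0\in I$ minimize $\|x+k\omega\|$; we call $s(x+k_0\omega)$ the \emph{nearest term}.
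\begin{enumerate}
\item[(a)] If $|I|\le q$, then $\displaystyle\sum_{k\in I\setminus\{k_0\}}s(x+k\omega)\le o(q)$.
\item[(b)] If $q\le|I|\le q_{n+1}$, then $\displaystyle\sum_{k\in I\setminus\{k_0\}}s(x+k\omega)\le\frac{2|I|}{q}\log\frac1{|I|\,\|q\omega\|}+o(|I|)$.
\end{enumerate}
\end{lemma}

\subsection{The two kinds of scales}
By Lemma \ref{lem:finite}, and since $\gamma<L-\beta$ is arbitrary, Theorem \ref{thm:main} follows once we show that there are finitely many peaks. Suppose that there are infinitely many.

Replacing $(\theta,\phi_k)$ by $(\theta+p\omega,\phi_{k+p})$, we may assume that $0$ is a peak. As $v$ is even, we may also replace $(\theta,\phi_k)$ by $(\omega-\theta,\phi_{-1-k})$, which replaces $|\Phi_k|$ by $|\Phi_{-k}|$. Both operations preserve $\Theta$. So we may assume in addition that there are infinitely many peaks $y>0$.

To each large peak $y$ we attach the denominator $q=q_n$ determined by
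\begin{equation}\label{def:q}
q_n\le(1+3\eta)y<q_{n+1}.
\end{equation}
Note that $q\to\infty$ as $y\to\infty$. There are two possibilities.

\underline{Case 1.} $y\|q\omega\|\ge e^{-cq}$. We say that $y$ lies at a \emph{weak Liouville scale}. Theorem \ref{thm:weak} excludes large peaks of this kind, using windows of length comparable to $y$.

\underline{Case 2.} $y\|q\omega\|<e^{-cq}$. We say that $y$ lies at a \emph{strong Liouville scale}. Theorem \ref{thm:strong} excludes large peaks of this kind, using windows of length almost $2q$.

Together these two theorems give a contradiction, and so prove Theorem \ref{thm:main}.

\section{Weak Liouville scales}\label{sec:weak}
In this section and the next, $0$ is a peak and $q$ is given by \eqref{def:q}.

\begin{theorem}\label{thm:weak}
Only finitely many peaks $y>0$ satisfy $y\|q\omega\|\ge e^{-cq}$.
\end{theorem}
\begin{proof}
Otherwise let $y\to\infty$ along such peaks. Put $m=\lfloor(\frac12+\eta)y\rfloor$, and let $J$ be the interval of $\lfloor(1+3\eta)y\rfloor$ integers that starts at $\lceil\eta y\rceil$. Then
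\[
J\subset[\eta y,(1+4\eta)y],\qquad y\le|J|\le2y,\qquad q\le|J|<q_{n+1},\qquad \frac{|J|}{2m}\to\frac{1+3\eta}{1+2\eta}>1 .
\]

Each $j\in J$ is within $y/2$ of a peak $p\in\{0,y\}$. The window $[j-m,j+m]$ contains $[p-r,p+r)$ for $r=m-|j-p|\ge\eta y-1$. By \eqref{eq:super} and Lemma \ref{lem:peak} with $d=0$,
\begin{equation}\label{eq:weakD}
D([j-m,j+m])\ge\eta\mu y-o(y)\qquad\text{for all }j\in J .
\end{equation}

Now apply Lemma \ref{lem:sine}(b) to the two sums in \eqref{def:S}. In the first sum the nearest term would be $k=j$, which is omitted. In the second sum $2\eta y\le k+j\le3y$, so the nearest term is at most $o(y)$ by \eqref{eq:nonres}. Since $|J|\,\|q\omega\|\ge e^{-cq}$, we obtain
\begin{equation}\label{eq:weakS}
S_J(j)\le2\cdot\frac{2|J|}{q}\cdot cq+o(y)\le8cy+o(y)\qquad\text{for all }j\in J .
\end{equation}
As $8c<\eta\mu$, the bounds \eqref{eq:weakD} and \eqref{eq:weakS} contradict Lemma \ref{lem:interp}.
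\end{proof}

\section{Strong Liouville scales}\label{sec:strong}
This is the only section in which the size of $\beta$ matters.

\begin{theorem}\label{thm:strong}
Only finitely many peaks $y>0$ satisfy $y\|q\omega\|<e^{-cq}$.
\end{theorem}

Suppose otherwise, and let $y\to\infty$ along such peaks. By \eqref{def:q} we have $y>(1-4\eta)q$ and $q\le2y$. By \eqref{eq:cf} we have $y<2e^{-cq}q_{n+1}$. Hence, for large $y$,
\begin{equation}\label{eq:range}
y+q\le3y<q_{n+1}.
\end{equation}
Put
\[
\Delta=-\log\|q\omega\|,\qquad m=\lfloor(1-5\eta)q\rfloor,\qquad I=\{k\in\Z:|k|\le(\tfrac12-2\eta)q\},\qquad J=I\cup(y+I).
\]
The intervals $I$ and $y+I$ are disjoint because $y>(1-4\eta)q$. Therefore $|J|/(2m)\to(1-4\eta)/(1-5\eta)>1$. Also $|I|\le q$ for large $y$.

\subsection{The cost of interpolation}
\begin{lemma}\label{lem:strongS}
For all $j\in J$ we have $S_J(j)\le\Delta+o(q)$.
\end{lemma}
\begin{proof}
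We first transfer the non-resonance of $\theta$ to the scale $q$. If $|k|\le4y$, write $k=k'+\ell q$ with $q\le k'<2q$, so that $|\ell|\le6y$. By \eqref{eq:nonres}, for any fixed $\varepsilon\in(0,c)$ and all large $y$,
\begin{equation}\label{eq:nonres_q}
\|2\theta+k\omega\|\ge\|2\theta+k'\omega\|-6y\|q\omega\|\ge e^{-\varepsilon q}-6e^{-cq}\ge\tfrac12e^{-\varepsilon q}.
\end{equation}

Split each sum in \eqref{def:S} into its parts over $I$ and over $y+I$. By Lemma \ref{lem:sine}(a), each of the four parts is at most $o(q)$ plus its nearest term. In the two parts that involve $2\theta$ we have $|k+j|\le2y+q\le4y$, so their nearest terms are at most $o(q)$ by \eqref{eq:nonres_q}. Of the other two parts, one runs over the interval containing $j$, and there the nearest term $k=j$ is omitted. In the last part $0<|k-j|\le y+q<q_{n+1}$ by \eqref{eq:range}, so its nearest term is at most $\Delta$ by \eqref{eq:cf}.
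\end{proof}

\subsection{The deficit of a window}
\begin{lemma}\label{lem:strongD}
For all $j\in J$ we have
\[
D([j-m,j+m])\ge\min\bigl(\mu(2m-q),\ \Delta+\mu q/4\bigr)-o(q).
\]
\end{lemma}
\begin{proof}
The site $j$ is within $q/2$ of a peak $p\in\{0,y\}$. Let $d=q$ if $j\ge p$, and $d=-q$ otherwise, so that $j$ lies between $p$ and $p+d$. Put
\[
r=m-|j-p|,\qquad r'=m-|j-p-d| .
\]
Then $r+r'=2m-q<q$ and $r\ge m-q/2\ge q/4-1$. The window $[j-m,j+m]$ contains $[p-r,p+r)$.

\underline{Case 1.} $r'\le0$. Then $r\ge2m-q$. By \eqref{eq:super} and Lemma \ref{lem:peak}, the deficit of the window is at least $\mu(2m-q)-o(q)$.

\underline{Case 2.} $r'>0$. The window also contains $[p+d-r',p+d+r')$. This block is disjoint from $[p-r,p+r)$ because $r+r'<q$. By \eqref{eq:super} and Lemma \ref{lem:peak}, applied to both blocks, the deficit of the window is at least
\[
\mu r+\min(\mu r',\Delta)-o(q)=\min\bigl(\mu(2m-q),\ \Delta+\mu r\bigr)-o(q).
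\]
Since $r\ge q/4-1$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
Take the index $j$ given by Lemma \ref{lem:interp}. Lemmas \ref{lem:strongS} and \ref{lem:strongD} yield
\[
\min\bigl(\mu(2m-q)-\Delta,\ \mu q/4\bigr)\le o(q).
\]
On the other hand, \eqref{def:beta} gives $\Delta\le\beta q+o(q)$, and so
\[
\mu(2m-q)-\Delta\ge\bigl((1-10\eta)\mu-\beta\bigr)q-o(q).
\]
By \eqref{def:const}, both entries of the minimum exceed a fixed positive multiple of $q$ for large $y$. This is a contradiction.
\end{proof}

\section{Interpolation estimates}\label{sec:interp}

\subsection{Proof of Lemma \ref{lem:interp}}
Let $N=2m+1$, $F=M_{[-m,m]}$ and $x_j=\theta+j\omega$. With $\sigma=\operatorname{diag}(1,-1)$ we have $A^T=\sigma A\sigma$. Since $v$ is even, it follows that $F(-z)=\sigma F(z)^T\sigma$. Also $F(x_j)=M_{[j-m,j+m]}(\theta)$. Thus
\begin{equation}\label{eq:Fnodes}
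\log\|F(\pm x_j)\|=NL-D([j-m,j+m]).
\end{equation}

If $S_J(j)=+\infty$ for some $j\in J$, we choose that $j$. So we may assume that all $S_J(j)$ are finite. Then the $2|J|$ points $\pm x_j$ are distinct in $\T$. Call this set $X$. Modulo $1$, its points are the zeros of the even, $1$-periodic entire function
\[
w(z)=\prod_{j\in J}4\sin\pi(z-x_j)\,\sin\pi(z+x_j).
\]
These zeros are simple, and $|w'(\pm x_j)|=2\pi e^{-S_J(j)}$. In view of \eqref{eq:Fnodes}, we have to show that
\begin{equation}\label{eq:goal}
\liminf\frac{\log\Lambda}{N}\ge L,\qquad\text{where }\Lambda=\max_{\xi\in X}\frac{\|F(\xi)\|}{|w'(\xi)|}.
\end{equation}

We first find the size of $F/w$ on horizontal lines. Fix a small $t\ne0$. The function $x\mapsto\log|2\sin\pi(x+it)|$ is continuous and even, and its mean is $\pi|t|$ by Jensen's formula. As $J$ consists of at most two intervals, \eqref{eq:UE} gives
\[
\log|w(x+it)|=2\pi|t|\,|J|+o(N)=2\pi\rho|t|N+o(N),\qquad\text{uniformly in }x.
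\]
Moreover $\sup_x\log\|F(x+it)\|=NL(t)+o(N)$. Here the upper bound is \eqref{eq:upper}. The lower bound holds because the supremum is at least the mean, which is at least $NL(t)$ by \eqref{def:L}. Therefore
\begin{equation}\label{eq:lines}
\sup_{\im z=t}\Bigl\|\frac{F(z)}{w(z)}\Bigr\|=e^{Ng(t)+o(N)},\qquad\text{where }g(t)=L(t)-2\pi\rho|t| .
\end{equation}
The function $g$ is even, and \eqref{eq:kappa} shows that $(g(t)-L)/|t|\to-2\pi(\rho-1)<0$ as $t\to0$. Hence $g(2h)<g(h)$ for every sufficiently small $h>0$. Fix such an $h$.

Thus $F/w$ is exponentially larger at height $h$ than at heights $\pm2h$. Only its poles can account for this. To make that precise, let
\[
Q(z)=\sum_{\xi\in X}\frac{F(\xi)}{w'(\xi)}\,\pi\cot\pi(z-\xi).
\]
The function $F/w-Q$ is $1$-periodic and holomorphic on $|\im z|\le2h$, since all its poles cancel. For $|\im z|\ge h$ we have $|\cot\pi(z-\xi)|\le\coth\pi h$, and so $\|Q(z)\|\le C_hN\Lambda$. The maximum principle for $F/w-Q$ and \eqref{eq:lines} now give
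\[
e^{Ng(h)-o(N)}\le e^{Ng(2h)+o(N)}+2C_hN\Lambda .
\]
Since $g(2h)<g(h)$, it follows that $\liminf N^{-1}\log\Lambda\ge g(h)$. Letting $h\downarrow0$ proves \eqref{eq:goal}.\qed

\subsection{Proof of Lemma \ref{lem:sine}}
Suppose that finitely many points of $\T$ have mutual distances at least $\delta$, and label them $z_0,z_1,\dots$ in order of increasing $\|z_\ell\|$. The points $z_0,\dots,z_\ell$ lie in an arc of length $2\|z_\ell\|$, so
\begin{equation}\label{eq:sep}
\|z_\ell\|\ge\ell\delta/2 .
\end{equation}
We also use the bound $\sum_{\ell\ge1}\log^+(a/\ell)\le\int_0^a\log(a/u)\,du=a$, valid for $a>0$.

(a) Fix $\tau\in(0,\frac12)$. The function $f(x)=s(x)-\log^+(\tau/\|x\|)$ extends continuously to $\T$, and $\int_\T f\le0$. By \eqref{eq:UE}, the sum of $f(x+k\omega)$ over $I\setminus\{k_0\}$ is at most $o(q)$. By \eqref{eq:cf}, the points $x+k\omega$ with $k\in I$ have mutual distances at least $1/(2q)$. Hence \eqref{eq:sep} gives
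\[
\sum_{k\in I\setminus\{k_0\}}\log^+\frac{\tau}{\|x+k\omega\|}\le\sum_{\ell\ge1}\log^+\frac{4q\tau}{\ell}\le4q\tau .
\]
The sum in (a) is therefore at most $4q\tau+o(q)$, and $\tau$ is arbitrary.

(b) Cut $I$ into $K=\lceil|I|/q\rceil\le2|I|/q$ intervals of length at most $q$. In each of them mark an index that minimizes $\|x+k\omega\|$, taking $k_0$ in the interval that contains it. By (a), the unmarked indices contribute at most $K\cdot o(q)$. This is $o(|I|)$, since $|I|\le q_{n+1}$ forces $q\to\infty$ as $|I|\to\infty$.

By \eqref{eq:cf}, the $K$ marked points have mutual distances at least $\|q\omega\|$. By \eqref{eq:sep}, those other than $x+k_0\omega$ contribute at most
\[
\sum_{\ell=1}^{K-1}\log^+\frac1{\ell\|q\omega\|}\le K\log^+\frac1{K\|q\omega\|}+K\le K\log\frac1{|I|\,\|q\omega\|}+K(1+\log q).
\]
In the last step we used $K\ge|I|/q$ and $|I|\,\|q\omega\|\le1$. Since $K\le2|I|/q$, the term $K(1+\log q)$ is $o(|I|)$, and (b) follows.\qed

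\end{document}
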